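\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The optimal ratio condition in Faltings' product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a form of multidegree $(d_1,\dots,d_m)$ on $\PP^{n_1}\times\dots\times\PP^{n_m}$ in characteristic zero, and let $Z$ be a common irreducible component of the loci where $F$ has index at least $\sigma$ and at least $\sigma+\varepsilon$. Faltings' product theorem says that $Z$ is a product if the ratios $d_{j-1}/d_j$ are large enough. We show that, for $0<\varepsilon\leq1$, it suffices to have
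$$
d_{j-1}/d_j\geq\varepsilon^{-n_j}\qquad(2\leq j\leq m),
$$
and that neither the exponent nor the leading constant $1$ can be lowered in any of these conditions. The proof compares weighted multiplicities with degrees on the fibers parallel to a single factor. We also obtain a Roth lemma for products of projective spaces of arbitrary dimensions in which the required ratio is linear in the inverse of the index.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Fal91}, Faltings introduced the product theorem, a higher dimensional substitute for Roth's lemma. To state it, let
$$
P=\PP^{n_1}\times\dots\times\PP^{n_m},\qquad N=n_1+\dots+n_m,
$$
over an algebraically closed field $K$ of characteristic zero, and let $F$ be a non-zero form of multidegree $(d_1,\dots,d_m)$, where all $n_j$ and $d_j$ are positive. The \emph{index} $\ind_x(F)$ is the vanishing order of $F$ at $x$ when the coordinates of the $j$-th factor have weight $1/d_j$. Put
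$$
Z_\sigma=\{x\in P\mid\ind_x(F)\geq\sigma\}.
$$
The theorem asserts that a common irreducible component $Z$ of $Z_\sigma$ and $Z_{\sigma+\varepsilon}$ is a product of subvarieties of bounded degrees and heights, provided that all the ratios $d_{j-1}/d_j$ exceed a constant depending on $\varepsilon$ and $P$. It is the non-vanishing statement behind Faltings' theorem on rational points of subvarieties of abelian varieties \cite{Fal91} and behind the Faltings--W\"ustholz proof of the subspace theorem \cite{FW94}. In such arguments, the required ratio determines how far apart the heights of the chosen points must be.

Explicit versions were given by Evertse \cite{Eve95} and Ferretti \cite{Fer96}; see also Nakamaye \cite{Nak95}. For $0<\varepsilon\leq1$, Evertse's condition is
\begin{align}\label{eq:Evertse}
d_{j-1}/d_j\geq(mN/\varepsilon)^N,
\end{align}
and he bounds the product of the degrees of the factors of $Z$ by $(ms/\varepsilon)^s$, where $s=\codim Z$. R\'emond \cite{Rem01}, following an idea of Philippon, improved the constants by using Samuel multiplicities in place of lengths. These proofs apply B\'ezout's theorem on the whole of $P$, which leads to the exponent $N$. To our knowledge, it has not been determined how large the ratios really have to be.

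We answer this question. It turns out that each ratio is governed by the dimension of one factor, and that the number of factors plays no role. Below, $\pi_j$ is the $j$-th projection, $h$ is the normalized height of a subvariety, and $\eta(F)$ is the $\ell^1$-height of $F$ plus $(d_1+\dots+d_m)\log2$; see \S\ref{subsec:heights}.

\begin{thm}\label{thm:main}
Let $\sigma>0$ and $0<\varepsilon\leq1$. Let $Z$ be an irreducible component of both $Z_\sigma$ and $Z_{\sigma+\varepsilon}$, of codimension $s$. Suppose that
\begin{align}\label{eq:main}
d_{j-1}/d_j\geq\varepsilon^{-n_j}\qquad\text{for }2\leq j\leq m.
\end{align}
Then $Z=\pi_1(Z)\times\dots\times\pi_m(Z)$ and, with $c_j=\codim\pi_j(Z)$,
$$
\deg\pi_j(Z)\leq\varepsilon^{-c_j}\qquad\text{for }1\leq j\leq m.
$$
If $K=\Qbar$, then also $d_j\,h(\pi_j(Z))\leq c_j(m/\varepsilon)^s\eta(F)$.
\end{thm}

Each of the conditions \eqref{eq:main} is optimal. Given $P$, an index $j\geq2$, an integer $e\geq2$ and any $0<\varepsilon<1/e$, we construct in Proposition~\ref{prop:example} a form with $d_{j-1}/d_j=e^{n_j}$, and with all the other ratios as large as desired, for which $Z$ is not a product. Letting $\varepsilon$ tend to $1/e$, we see that $\varepsilon^{-n_j}$ cannot be replaced by $\lambda\varepsilon^{-n_j}$ for any constant $\lambda<1$. The degree bound is optimal in the same sense (Remark~\ref{rem:degree}). The height bound comes from the usual argument of \cite{Fal91,Eve95,Rem01}; what is new there is that it holds under \eqref{eq:main}.

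As in the earlier proofs, we bound from below the multiplicity along $Z$ of the derivatives of $F$ by counting monomials. The difference is that we first restrict the derivatives to a general fiber parallel to the $j$-th factor. If $Z$ is not a product, then for some $j$ one of the normal directions to $Z$ inside this fiber inherits the much smaller weight of an earlier factor. This contradicts B\'ezout's theorem on $\PP^{n_j}$. The argument gives a more precise statement, Theorem~\ref{thm:general}, in which $n_j$ is replaced by $\codim\pi_j(Z)+1$.

For an induction on dimension one often needs only that some projection of $Z$ is a proper subvariety of bounded degree and height. For this conclusion a linear condition is enough.

\begin{cor}\label{cor:linear}
In Theorem~\ref{thm:main}, replace \eqref{eq:main} by
$$
d_{j-1}/d_j\geq1/\varepsilon\qquad\text{for }2\leq j\leq m.
$$
Then there is an index $i$ such that $\pi_i(Z)\neq\PP^{n_i}$ and $\deg\pi_i(Z)\leq(m/\varepsilon)^s$, and such that $d_i\,h(\pi_i(Z))\leq n_i(m/\varepsilon)^s\eta(F)$ if $K=\Qbar$.
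\end{cor}

The threshold $1/\varepsilon$ is again optimal by Proposition~\ref{prop:example}. We deduce the following form of Roth's lemma. The corresponding consequence of \eqref{eq:Evertse} requires ratios of order $\theta^{-N}$.

\begin{cor}[{cf. \cite{Eve95,Rem01}}]\label{cor:roth}
Let $K=\Qbar$ and $0<\theta\leq N$, and suppose that $d_{j-1}/d_j\geq N/\theta$ for $2\leq j\leq m$. Let $x=(x_1,\dots,x_m)\in P$ satisfy $\ind_x(F)>\theta$. Then, for some $i$, the point $x_i$ lies on a proper subvariety $Y\subset\PP^{n_i}$ with
$$
\deg Y\leq(mN/\theta)^N,\qquad d_i\,h(Y)\leq n_i(mN/\theta)^N\eta(F).
$$
\end{cor}

Section~\ref{sec 2} collects what we need on indices, heights and multiplicities. In Section~\ref{sec 3}, we prove the inequality on fibers and derive Theorem~\ref{thm:main} from a more general statement. The two corollaries are proved in Section~\ref{sec 4}, and the extremal examples are constructed in Section~\ref{sec 5}.

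\section{Preliminaries}\label{sec 2}

\subsection{Notation and conventions}
Varieties are irreducible and reduced, and subvarieties are closed. For $J\subset\{1,\dots,m\}$, we write $\pi_J$ for the projection of $P$ onto the factors indexed by $J$, and we use the abbreviations $\pi_{\leq j}$, $\pi_{\geq j}$ and $\pi_{>j}$. We put $H_j=\pi_j^*\OO(1)$ and $L=\sum_jd_jH_j$. For $a\in\mathbb{Z}_{\geq0}^m$, we write $H^a=H_1^{a_1}\cdots H_m^{a_m}$. A \emph{standard chart} of $P$ is a product of standard affine charts of the factors. On such a chart, sections of $L$ are the polynomials of degree at most $d_j$ in the $j$-th block of variables for every $j$.

\subsection{The index}
For a multi-index $\alpha=(\alpha_1,\dots,\alpha_m)$, where $\alpha_j$ refers to the $j$-th block, put $\wt(\alpha)=\sum_j|\alpha_j|/d_j$. If $f$ is a function regular at a point $x$ of a standard chart, then
$$
\ind_x(f)=\min\{\wt(\alpha)\mid\partial^\alpha f(x)\neq0\}.
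$$
This is a valuation on the local ring at $x$, and it does not depend on the chart. Hence it is defined for sections of $L$. We have $\ind_x(\partial^\alpha f)\geq\ind_x(f)-\wt(\alpha)$. For $\sigma>0$, the set $Z_\sigma$ is closed and different from $P$.

\subsection{Heights}\label{subsec:heights}
In this subsection $K=\Qbar$. For a non-zero form $g$ with coefficients in a number field $k$, let $|g|_v$ be the sum of the absolute values of its coefficients if $v$ is archimedean, and their maximum otherwise. Put
$$
h_1(g)=\sum_v\frac{[k_v:\mathbb{Q}_v]}{[k:\mathbb{Q}]}\log|g|_v\geq0,
\qquad
\eta(F)=h_1(F)+(d_1+\dots+d_m)\log2.
$$
We equip $\OO(1)$ with its canonical semipositive adelic metric, given at every place by $\|\ell(x)\|_v=|\ell(x)|_v/\max_i|x_i|_v$. This defines $\overline H_j$ and $\overline L$. The normalized height of a subvariety $Y\subset\PP^n$ is
$$
h(Y)=(\overline{\OO(1)}{}^{\dim Y+1}\cdot Y).
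$$
For a point, it is the absolute logarithmic Weil height.

We use the following standard properties of these multilinear intersection numbers; see \cite[\S2.3 and \S3.2]{BGS94} and \cite[\S1]{Zha95}. In the first two, $Y$ is an effective cycle of dimension $q$ on $P$.
\begin{enumerate}
\item[(H1)] If $|a|=q+1$, then $(\overline H{}^a\cdot Y)\geq0$. If $Y=P$, this number is $0$.
\item[(H2)] If $|a|=q$ and $g$ is a section of $L$ which vanishes on no component of $Y$, then
$$
(\overline H{}^a\cdot(\dv(g)\cdot Y))\leq(\overline H{}^a\cdot\overline L\cdot Y)+h_1(g)\,(H^a\cdot Y).
$$
\item[(H3)] Let $Z\subset P$ be a subvariety, and suppose that $|a|=\dim Z$ and $a_i=\dim\pi_i(Z)$. Let $\delta$ be the degree of $\prod_{j\neq i}H_j^{a_j}$ on the generic fiber of $Z\to\pi_i(Z)$. Then
$$
(\overline H{}^a\cdot\overline H_i\cdot Z)=\delta\,h(\pi_i(Z)).
$$
\end{enumerate}
Here (H2) is the induction formula together with the bound $\sup\|g\|_v\leq|g|_v$, and (H3) is the projection formula.

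\subsection{Weighted multiplicities}
The next lemma is the familiar lower bound for a Samuel multiplicity by the volume of a simplex (cf. \cite{Rem01}).

\begin{lem}\label{lem:mult}
Let $X$ be a non-singular variety, let $Y\subset X$ be a subvariety of codimension $b\geq1$, and let $z$ be a non-singular point of $Y$. Suppose that $u_1,\dots,u_b$ generate the ideal of $Y$ in $\widehat\OO_{X,z}$. Fix weights $w_1,\dots,w_b>0$, and for $\tau>0$ let $\mathfrak a_\tau\subset\widehat\OO_{X,z}$ be the ideal generated by the monomials $u^a$ with $\sum_lw_la_l\geq\tau$. Let $g_1,\dots,g_b\in\OO_{X,z}\cap\mathfrak a_\tau$ have $Y$ as an irreducible component of their common zero locus. Then
$$
\length\OO_{X,Y}/(g_1,\dots,g_b)\geq\frac{\tau^b}{w_1\cdots w_b}.
$$
\end{lem}

\begin{proof}
Denote the length by $\mu$. Let $R$ be the localization of $\widehat\OO_{X,z}$ at the prime ideal $(u_1,\dots,u_b)$, and put $I=(g_1,\dots,g_b)R$. The ring $R$ is regular of dimension $b$ and flat over $\OO_{X,Y}$, and its maximal ideal is generated by that of $\OO_{X,Y}$. So $\length R/I=\mu$, the $g_l$ form a regular sequence, and
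$$
\length R/I^r=\mu\binom{r+b-1}{b}\qquad\text{for }r\geq1.
$$
On the other hand, $I^r\subset\mathfrak a_{r\tau}R$. Since the $u_l$ are a regular system of parameters of $R$, the colength of $\mathfrak a_{r\tau}R$ is the number of $a\in\mathbb{Z}_{\geq0}^b$ with $\sum_lw_la_l<r\tau$. This number is at least $(r\tau)^b/(b!\,w_1\cdots w_b)$. Now let $r\to\infty$.
\end{proof}

\subsection{Cutting by members of a linear system}

\begin{lem}\label{lem:cut}
Let $X$ be a non-singular projective variety and let $W$ be a finite family of sections of a line bundle on $X$. Let $Y$ be an irreducible component of their common zero locus, of codimension $b\geq1$. Then there are linear combinations $g_1,\dots,g_b$ of $W$ whose coefficients are roots of unity, and effective cycles $X=X_0,X_1,\dots,X_b$, such that:
\begin{enumerate}
\item $g_k$ vanishes on no component of $X_{k-1}$, and $X_k\leq\dv(g_k)\cdot X_{k-1}$;
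\item $Y$ is an irreducible component of $\{g_1=\dots=g_b=0\}$, and $X_b=\mu Y$ with $\mu=\length\OO_{X,Y}/(g_1,\dots,g_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $k\leq b$ and that the components of $X_{k-1}$ have codimension $k-1$ and contain $Y$. None of them lies in the zero locus of $W$. Tuples of roots of unity are Zariski dense in affine space, so we can choose $g_k$ vanishing on none of them. Let $X_k$ be the part of $\dv(g_k)\cdot X_{k-1}$ formed by the components containing $Y$. Near the generic point of $Y$, the support of $X_k$ is $\{g_1=\dots=g_k=0\}$. Hence the $g_k$ form a regular sequence in $\OO_{X,Y}$, and the coefficient of $Y$ in $X_b$ is the stated length by \cite[Proposition~7.1]{Ful98}.
\end{proof}

\section{The product theorem via multiplicities on fibers}\label{sec 3}

Throughout this section, $\sigma>0$, $0<\varepsilon\leq1$, and $Z$ is an irreducible component of both $Z_\sigma$ and $Z_{\sigma+\varepsilon}$, of codimension $s\geq1$. Put
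$$
e_j=\dim\pi_{\geq j}(Z)-\dim\pi_{>j}(Z),\qquad c_j=n_j-e_j.
$$
Then $\sum_je_j=\dim Z$ and $\sum_jc_j=s$. If $Z$ is a product, then $c_j=\codim\pi_j(Z)$, in agreement with Theorem~\ref{thm:main}.

Fix a standard chart $A$ meeting $Z$, and regard $F$ as a polynomial on $A$. Let $W$ be the family of the polynomials $\partial^\alpha F/\alpha!$ with $\wt(\alpha)<\sigma$, regarded as sections of $L$. Their common zero locus in $A$ is $Z_\sigma\cap A$, so $Z$ is an irreducible component of their common zero locus in $P$. Since $Z\subset Z_{\sigma+\varepsilon}$ and $W$ is finite, there is $\varepsilon'>\varepsilon$ such that
\begin{align}\label{eq:W}
\ind_x(g)\geq\varepsilon'\qquad\text{for all }g\in W\text{ and }x\in Z\cap A.
\end{align}

By generic smoothness, we can fix a point $z\in Z\cap A$ with the following properties:
\begin{itemize}
\item $z$ lies on no other irreducible component of $Z_\sigma$;
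\item for every $J\subset\{1,\dots,m\}$, the variety $\pi_J(Z)$ is non-singular at $\pi_J(z)$ and the morphism $Z\to\pi_J(Z)$ is smooth at $z$.
\end{itemize}
We write $T_zP=T_1\oplus\dots\oplus T_m$ and $T=T_zZ$. Then $d\pi_J(T)$ is the tangent space of $\pi_J(Z)$ for every $J$.

\subsection{Triangular equations for $Z$}

\begin{lem}\label{lem:coordinates}
There are tuples $u_j=(u_{j,1},\dots,u_{j,c_j})$ of elements of $\widehat\OO_{P,z}$, for $1\leq j\leq m$, such that:
\begin{enumerate}
\item the $s$ elements $u_{j,l}$ generate the ideal of $Z$;
\item $u_j$ involves only the variables of the blocks $j,\dots,m$, and the differentials of its entries are linearly independent on $T_j$;
\item if $u_{j,l}$ is given the weight $1/d_j$, then every $g\in W$ lies in the ideal generated by the monomials in the $u_{j,l}$ of weight at least $\varepsilon'$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof we translate the coordinates of $A$ so that $z$ is the origin. The kernel of $d\pi_{\geq j}(T)\to d\pi_{>j}(T)$ is a subspace of $T_j$ of dimension $e_j$. Split the coordinates of the $j$-th block as $(v_j,y_j)$, where $v_j$ consists of $e_j$ coordinates which are independent on this subspace, and $y_j$ consists of the other $c_j$. By descending induction on $j$, the tuple $(v_j,\dots,v_m)$ is a system of formal coordinates on $\pi_{\geq j}(Z)$. So on this variety $y_j=\varphi_j(v_j,\dots,v_m)$ for a tuple of power series $\varphi_j$ without constant terms. Put
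$$
u_j=y_j-\varphi_j(v_j,\dots,v_m).
$$
These $s$ elements vanish on $Z$ and have independent differentials, which gives (1). Assertion (2) holds by construction. For $g\in W$, Taylor's formula gives
$$
g(v,y)=g(v,\varphi(v)+u)=\sum_a\frac{(\partial_y^ag)(v,\varphi(v))}{a!}\,u^a.
$$
The coefficient of $u^a$ is the expansion of the restriction of $\partial_y^ag/a!$ to $Z$. By \eqref{eq:W} it is zero if $\wt(a)<\varepsilon'$. This proves (3).
\end{proof}

\subsection{An inequality on fibers}
Let $P_j\cong\PP^{n_j}$ be the subvariety of $P$ on which all the components other than the $j$-th are equal to those of $z$. The scheme $Z\cap P_j$ is a fiber of the projection of $Z$ that omits the $j$-th factor, so it is non-singular at $z$. Let $Y_j$ be its irreducible component through $z$, and put
$$
b_j=\codim_{P_j}Y_j=n_j-\dim(T\cap T_j).
$$

\begin{prop}\label{prop:fiber}
We have $b_1=c_1$ and $c_j\leq b_j\leq n_j$ for all $j$. If $d_1\geq\dots\geq d_m$ and $b_j\geq1$, then
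\begin{align}\label{eq:fiber}
\deg(Y_j)\cdot\left(\frac{d_{j-1}}{d_j}\right)^{b_j-c_j}<\varepsilon^{-b_j},
\end{align}
where the second factor is omitted if $j=1$.
\end{prop}

\begin{proof}
Denote restriction to $\widehat\OO_{P_j,z}$ by a bar. By Lemma~\ref{lem:coordinates}(1), the entries of $\bar u_1,\dots,\bar u_m$ generate the ideal of $Y_j$. By Lemma~\ref{lem:coordinates}(2), we have $\bar u_k=0$ for $k>j$, and the $c_j$ entries of $\bar u_j$ have independent differentials. This gives the first assertion. It also shows that we can complete $\bar u_j$ by a tuple $t$ of $b_j-c_j$ elements to a system of generators of the ideal of $Y_j$.

Give the entries of $\bar u_j$ the weight $1/d_j$ and the entries of $t$ the weight $1/d_{j-1}$. Let $\mathfrak b_\tau\subset\widehat\OO_{P_j,z}$ be the ideal generated by the monomials in $(\bar u_j,t)$ of weight at least $\tau$. We claim that the entries of $\bar u_k$ lie in $\mathfrak b_{1/d_k}$ for every $k$. This is clear for $k\geq j$. For $k<j$, they lie in the ideal generated by $(\bar u_j,t)$, and each of these generators has weight at least $1/d_{j-1}\geq1/d_k$. The claim follows.

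Since $\mathfrak b_\tau\mathfrak b_{\tau'}\subset\mathfrak b_{\tau+\tau'}$, Lemma~\ref{lem:coordinates}(3) now gives $\bar g\in\mathfrak b_{\varepsilon'}$ for all $g\in W$.

The members of $W$ restrict to sections of $\OO(d_j)$ on $P_j$. As $z$ lies on no other component of $Z_\sigma$, their common zero locus coincides with $Y_j$ near $z$. Apply Lemma~\ref{lem:cut} to $Y_j\subset P_j$, and let $\mu Y_j$ be the last cycle. Taking degrees in Lemma~\ref{lem:cut}(1), we get $\mu\deg(Y_j)\leq d_j^{b_j}$. On the other hand, Lemma~\ref{lem:mult} gives
$$
\mu\geq(\varepsilon'd_j)^{c_j}(\varepsilon'd_{j-1})^{b_j-c_j}.
$$
As $\varepsilon'>\varepsilon$, these two inequalities imply \eqref{eq:fiber}.
\end{proof}

\subsection{The general form of the product theorem}

\begin{thm}\label{thm:general}
Suppose that $d_1\geq\dots\geq d_m$. Then one of the following holds.
\begin{enumerate}
\item $Z=\pi_1(Z)\times\dots\times\pi_m(Z)$, and $\deg\pi_j(Z)\leq\varepsilon^{-c_j}$ for all $j$.
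\item There is an index $i\geq2$ such that
$$
Z=\pi_{\leq i}(Z)\times\pi_{i+1}(Z)\times\dots\times\pi_m(Z),
$$
$\codim\pi_i(Z)=c_i\leq n_i-1$, and
$$
d_{i-1}/d_i<\varepsilon^{-(c_i+1)}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $i$ be the largest index with $b_i>c_i$, and put $i=0$ if there is none. For $j>i$ we have $\dim(T\cap T_j)=e_j$. So $\bigoplus_{j>i}(T\cap T_j)$ is a subspace of $d\pi_{>i}(T)$ of the same dimension $\sum_{j>i}e_j$, and the two spaces are equal. It follows that
$$
T=\big(T\cap(T_1\oplus\dots\oplus T_i)\big)\oplus\bigoplus_{j>i}(T\cap T_j).
$$
The summands are $d\pi_{\leq i}(T)$ and the $d\pi_j(T)$ with $j>i$. By the choice of $z$,
$$
\dim Z=\dim\pi_{\leq i}(Z)+\sum_{j>i}\dim\pi_j(Z).
$$
Thus $Z$ has the same dimension as the variety $\pi_{\leq i}(Z)\times\prod_{j>i}\pi_j(Z)$, which contains it. So the two are equal.

If $i=0$, then $Z$ is the product of its projections, and $Y_j$ is identified with $\pi_j(Z)$. The degree bound is trivial when $c_j=0$, and it follows from \eqref{eq:fiber} otherwise. So (1) holds.

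If $i>0$, then $i\geq2$ because $b_1=c_1$. The decomposition of $Z$ gives $\pi_{\geq i}(Z)=\pi_i(Z)\times\pi_{>i}(Z)$. Hence $\dim\pi_i(Z)=e_i$, that is, $\codim\pi_i(Z)=c_i$. Moreover $c_i<b_i\leq n_i$. Finally, $b_i/(b_i-c_i)=1+c_i/(b_i-c_i)\leq c_i+1$, so \eqref{eq:fiber} yields
$$
d_{i-1}/d_i<\varepsilon^{-b_i/(b_i-c_i)}\leq\varepsilon^{-(c_i+1)}.
$$
So (2) holds.
\end{proof}

\subsection{Degrees and heights of projections}
The following estimate is the one used in \cite{Fal91,Eve95,Rem01}. We give the proof to make clear that it needs no assumption on the ratios.

\begin{prop}\label{prop:height}
Suppose that $\codim\pi_i(Z)=c_i$. Then $\deg\pi_i(Z)\leq(m/\varepsilon)^s$. If $K=\Qbar$, then
$$
d_i\,h(\pi_i(Z))\leq c_i(m/\varepsilon)^s\eta(F).
$$
\end{prop}

\begin{proof}
Put $a=(e_1,\dots,e_m)$, $d^c=\prod_jd_j^{c_j}$, and $B=s!/(c_1!\cdots c_m!)\leq m^s$. Apply Lemma~\ref{lem:cut} to $Z\subset P$ and $W$. We get sections $g_1,\dots,g_s$ and cycles $X_0,\dots,X_s$ with $X_s=\mu Z$. By Lemmas~\ref{lem:mult} and~\ref{lem:coordinates}, $\mu\geq\varepsilon^sd^c$.

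Let $\delta$ be the degree of $\prod_{j\neq i}H_j^{e_j}$ on the generic fiber of $Z\to\pi_i(Z)$. Since $\dim\pi_i(Z)=e_i$, we have $(H^a\cdot Z)=\delta\deg\pi_i(Z)$. This number is positive, because the hyperplanes defined by the coordinates $v$ in the proof of Lemma~\ref{lem:coordinates} meet $Z$ transversally at $z$. So $\delta\geq1$. As the $H_j$ are nef,
$$
\mu\delta\deg\pi_i(Z)=(H^a\cdot X_s)\leq(H^a\cdot L^s)=Bd^c.
$$
This proves the first assertion.

Now let $K=\Qbar$. The operator $\partial^\alpha/\alpha!$ sends $x^\beta$ to $\binom\beta\alpha x^{\beta-\alpha}$, and $\sum_\alpha\binom\beta\alpha=2^{|\beta|}$. Each $g_k$ is a combination of $W$ whose coefficients are roots of unity, so $h_1(g_k)\leq\eta(F)$. Put
$$
\theta_k=(\overline H{}^a\cdot\overline H_i\cdot\overline L{}^{s-k}\cdot X_k).
$$
By (H1) and (H2), we have $\theta_0=0$ and
\begin{align*}
\theta_k&\leq\theta_{k-1}+\eta(F)\,(H^a\cdot H_i\cdot L^{s-k}\cdot X_{k-1})\\
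&\leq\theta_{k-1}+\eta(F)\,(H^a\cdot H_i\cdot L^{s-1}).
\end{align*}
Together with (H3), this gives
$$
\mu\delta\,h(\pi_i(Z))=\theta_s\leq s\,\eta(F)\,(H^a\cdot H_i\cdot L^{s-1})=\frac{c_iBd^c}{d_i}\,\eta(F).
$$
The second assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Condition \eqref{eq:main} implies $d_1\geq\dots\geq d_m$. It excludes case (2) of Theorem~\ref{thm:general}, since $c_i+1\leq n_i$ there. So case (1) holds. The height bound follows from Proposition~\ref{prop:height}.\qed

\section{Applications}\label{sec 4}

\subsection{Proof of Corollary~\ref{cor:linear}}
We again have $d_1\geq\dots\geq d_m$, so Theorem~\ref{thm:general} applies. In case (1), choose $i$ with $c_i\geq1$, which is possible since $s\geq1$. In case (2), take the index $i$ given there. Then
$$
\varepsilon^{-1}\leq d_{i-1}/d_i<\varepsilon^{-(c_i+1)},
$$
so $c_i\geq1$. In both cases $\codim\pi_i(Z)=c_i\geq1$, and Proposition~\ref{prop:height} gives the bounds.\qed

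\begin{remark}
The same argument interpolates between Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}. If $k$ is a positive integer and all the ratios are at least $\varepsilon^{-k}$, then either $Z$ is a product or some $\pi_i(Z)$ has codimension at least $k$. For $k\leq\max_{j\geq2}n_j$, the threshold $\varepsilon^{-k}$ is optimal by Proposition~\ref{prop:example} with $n=k$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:roth}}
Put $\varepsilon=\theta/N\leq1$ and $\sigma_k=\ind_x(F)-k\varepsilon>0$ for $0\leq k\leq N$. We can choose successively irreducible components $Z^k$ of $Z_{\sigma_k}$ such that
$$
x\in Z^0\subset Z^1\subset\dots\subset Z^N\neq P.
$$
These $N+1$ varieties have dimensions in $\{0,\dots,N-1\}$, so $Z^{k-1}=Z^k$ for some $k\geq1$. Apply Corollary~\ref{cor:linear} to $Z=Z^k$ and $\sigma=\sigma_k$, and take $Y=\pi_i(Z)$. The bounds follow since $s\leq N$ and $m/\varepsilon=mN/\theta\geq1$.\qed

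\begin{remark}
When all $n_j=1$, the variety $Y$ is the point $x_i$. In this case the corollary says that $\ind_x(F)\leq\theta$ whenever $d_{j-1}/d_j\geq m/\theta$ for $2\leq j\leq m$ and $d_jh(x_j)>(m^2/\theta)^m\eta(F)$ for all $j$. This is Roth's lemma in its usual form (cf. \cite{Eve95}).
\end{remark}

\section{Optimality of the ratio condition}\label{sec 5}

Inequality \eqref{eq:fiber} suggests where to look for extremal examples: $\pi_j(Z)$ should be a curve cut out by equations of degree about $1/\varepsilon$, and $Y_j$ should be a point moving on it. We use a monomial curve, so that the point can be moved by a one-parameter group.

Fix integers $e\geq2$ and $n\geq1$. In $K[y_1,\dots,y_n]$, put $Q_l=y_{l+1}-y_l^e$ for $1\leq l\leq n-1$, and
$$
\mathfrak a=\big((y_1-1)^{e^n},Q_1,\dots,Q_{n-1}\big).
$$
The only zero of $\mathfrak a$ is $p=(1,\dots,1)$.

\begin{lem}\label{lem:G}
Let $a>e$ be rational. For every sufficiently large and divisible integer $r$, there is a polynomial $G\in\mathfrak a^r$ of degree at most $ar$ which has multiplicity at most $1$ at every point of $\mathbb{A}^n\setminus\{p\}$.
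\end{lem}

\begin{proof}
Regard $\mathfrak a$ as an ideal sheaf on $\PP^n$ which is trivial away from $p$. Let $\rho\colon X\to\PP^n$ be its blowing-up, and write $\mathfrak a\OO_X=\OO_X(-E)$ and $H=\rho^*\OO(1)$. We claim that $eH-E$ is nef.

Let $C\subset\PP^n$ be the closure of $\{(t,t^e,\dots,t^{e^{n-1}})\mid t\in K\}$. This curve has degree $e^{n-1}$, and $t-1$ is a local parameter on it at $p$. The homogenizations $y_0^{e-1}y_{l+1}-y_l^e$ of the $Q_l$ have only one common zero on the hyperplane $y_0=0$, so $C$ is the only curve on which they all vanish. They define sections of $eH-E$.

Let $\Gamma\subset X$ be a curve. If $\rho(\Gamma)$ is a point, then $((eH-E)\cdot\Gamma)>0$ because $-E$ is $\rho$-ample. If $\rho(\Gamma)$ is a curve other than $C$, then one of the above sections does not vanish on $\Gamma$, so $((eH-E)\cdot\Gamma)\geq0$. Otherwise $\Gamma$ is the strict transform of $C$. Since $\mathfrak a\OO_{C,p}$ is generated by $(t-1)^{e^n}$, in this case
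$$
((eH-E)\cdot\Gamma)=e\cdot e^{n-1}-e^n=0.
$$
This proves the claim.

As $a'H-E$ is ample for $a'\gg0$, the claim implies that $aH-E$ is ample. For $r$ sufficiently large and divisible, $r(aH-E)$ is globally generated, and $\rho_*\OO_X(-rE)=\mathfrak a^r$ by \cite[Lemma~5.4.24]{Laz04}. So the polynomials of degree at most $ar$ in $\mathfrak a^r$ have no common zero in $\mathbb{A}^n\setminus\{p\}$. By Bertini's theorem, a general one has the required property.
\end{proof}

\begin{prop}\label{prop:example}
Fix $P$, an index $2\leq j\leq m$, integers $1\leq n\leq n_j$ and $e\geq2$, and a real number $0<\varepsilon<1/e$. Then there are a multidegree $(d_1,\dots,d_m)$, a non-zero form $F$ of this multidegree, a number $\sigma>0$, and a common irreducible component $Z$ of $Z_\sigma$ and $Z_{\sigma+\varepsilon}$ such that:
\begin{enumerate}
\item $d_{j-1}/d_j=e^n$, and the other ratios $d_{k-1}/d_k$ exceed any bound prescribed in advance;
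\item $Z$ is not a product of subvarieties of the factors;
\item $\codim\pi_j(Z)=n-1$, and $\pi_k(Z)=\PP^{n_k}$ for $k\neq j$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a rational number $a$ with $e<a<1/\varepsilon$. Take $r$ and $G$ as in Lemma~\ref{lem:G}, with $r$ so large that the integer $D=ar$ satisfies $(r-2)/D\geq\varepsilon$. Put
$$
d_j=D,\qquad d_{j-1}=e^nD,\qquad\sigma=2/D.
$$
Since $D$ can be arbitrarily large, the other $d_k$ can be chosen so that (1) holds.

On a standard chart $A$, let $x$ be a coordinate of the $(j-1)$-th block and let $y_1,\dots,y_n$ be distinct coordinates of the $j$-th block. On $U=A\cap\{x\neq0\}$, put $y'_l=y_l/x^{e^{l-1}}$ and
$$
F=x^{De^{n-1}}G(y'_1,\dots,y'_n).
$$
This is a non-zero polynomial of degree at most $De^{n-1}\leq d_{j-1}$ in $x$ and at most $d_j$ in $y$, so it is a section of $L$. Let $Z$ be the closure of the variety
$$
Z^\circ=\{y'=p\}=\{y_l=x^{e^{l-1}}\text{ for }1\leq l\leq n\}\subset U.
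$$

At a point of $U\setminus Z^\circ$, either $F$ or one of the $\partial F/\partial y_l$ is non-zero, by Lemma~\ref{lem:G}. So the index of $F$ there is at most $1/D<\sigma$.

Now consider a point of $Z^\circ$. The function $y'_1-1=(y_1-x)/x$ has index $1/(e^nD)$ at this point. Also $Q_l(y')=Q_l(y)/x^{e^l}$ has index at least $1/D$, because $Q_l(y)$ vanishes at the point and involves only the $j$-th block. Thus every generator of $\mathfrak a$, evaluated at $y'$, has index at least $1/D$. Since $G\in\mathfrak a^r$, the index of $F$ is at least $r/D\geq\sigma+\varepsilon$.

We conclude that $Z_\sigma\cap U=Z_{\sigma+\varepsilon}\cap U=Z^\circ$, so $Z$ is an irreducible component of both loci. The functions $x$ and $y_1$ come from different factors, and they are equal and non-constant on $Z$. This gives (2). Assertion (3) follows from the equations of $Z^\circ$.
\end{proof}

Taking $n=n_j$ shows that \eqref{eq:main} is optimal. Taking $n=1$, for which all the projections of $Z$ are surjective, shows that the condition in Corollary~\ref{cor:linear} is optimal.

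\begin{remark}\label{rem:degree}
The bound $\deg\pi_j(Z)\leq\varepsilon^{-c_j}$ cannot be improved in general either. Let $Y\subset\PP^{n_j}$ be a non-singular complete intersection of $c$ hypersurfaces of degree $e$, where $1\leq c<n_j$. Let $F$ be a general form of degree $r$ in their equations, regarded as a polynomial on a standard chart $A$ meeting $\pi_j^{-1}(Y)$, and take $d_j=er$. On $A$, the index of $F$ is at least $1/e$ along $\pi_j^{-1}(Y)$, and it is at most $1/d_j$ elsewhere by Bertini's theorem. So for any $0<\varepsilon<1/e$ and $r\gg0$, the variety $Z=\pi_j^{-1}(Y)$ is a component of both $Z_\sigma$ and $Z_{\sigma+\varepsilon}$ with $\sigma=2/d_j$, whatever the other $d_k$ are. Here $\deg\pi_j(Z)=e^c$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BGS94}
Jean-Beno\^{\i}t Bost, Henri Gillet, and Christophe Soul\'e.
\newblock Heights of projective varieties and positive {G}reen forms.
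\newblock {\em J. Amer. Math. Soc.}, 7(4):903--1027, 1994.

\bibitem{Eve95}
Jan-Hendrik Evertse.
\newblock An explicit version of {F}altings' product theorem and an improvement of {R}oth's lemma.
\newblock {\em Acta Arith.}, 73(3):215--248, 1995.

\bibitem{Fal91}
Gerd Faltings.
\newblock Diophantine approximation on abelian varieties.
\newblock {\em Ann. of Math. (2)}, 133(3):549--576, 1991.

\bibitem{FW94}
Gerd Faltings and Gisbert W\"ustholz.
\newblock Diophantine approximations on projective spaces.
\newblock {\em Invent. Math.}, 116:109--138, 1994.

\bibitem{Fer96}
Roberto Ferretti.
\newblock An effective version of {F}altings' product theorem.
\newblock {\em Forum Math.}, 8(4):401--427, 1996.

\bibitem{Ful98}
William Fulton.
\newblock {\em Intersection theory}, second edition.
\newblock Springer-Verlag, Berlin, 1998.

\bibitem{Laz04}
Robert Lazarsfeld.
\newblock {\em Positivity in algebraic geometry. {I}}.
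\newblock Springer-Verlag, Berlin, 2004.

\bibitem{Nak95}
Michael Nakamaye.
\newblock Multiplicity estimates and the product theorem.
\newblock {\em Bull. Soc. Math. France}, 123(2):155--188, 1995.

\bibitem{Rem01}
Ga\"el R\'emond.
\newblock Sur le th\'eor\`eme du produit.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 13(1):287--302, 2001.

\bibitem{Zha95}
Shouwu Zhang.
\newblock Small points and adelic metrics.
\newblock {\em J. Algebraic Geom.}, 4(2):281--300, 1995.

\end{thebibliography}

\end{document}
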